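\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ap}{\mathrm{ap}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[The Strauss exponent is sharp]{The Strauss Exponent Is Sharp for Smooth Perturbations of the Defocusing NLS, with or without an Aharonov--Bohm Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
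\begin{abstract}
We consider defocusing mass-subcritical Schr\"odinger equations for vector-valued functions, with a homogeneous and gauge-invariant potential energy, on $\R^d$ or in a planar Aharonov--Bohm field. We show that large-data scattering in the weighted energy space $\Sigma$ fails below the Strauss exponent for nonlinearities that are arbitrarily close to $|u|^pu$ in any $C^k$ norm. This holds for all $\max\{2/d,4/(d+2)\}<p<p_{\rm S}(d)$, hence in the plane for all $1<p<\sqrt2$ and all fluxes. The number of components grows as the perturbation shrinks. At and above the Strauss exponent, every datum in $\Sigma$ scatters in $\Sigma$ for every nonlinearity of the class, also in the magnetic case. The counterexamples are localized self-similar solutions, whose profiles are semiclassical superpositions of many weakly coupled streams.
\end{abstract}

\maketitle

\section{Introduction}

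A solution of a short-range defocusing Schr\"odinger equation with finite energy and finite variance becomes asymptotically free. We are concerned with the question of whether its asymptotic state still has finite variance. We work in two settings:
\begin{itemize}
\item[(F)] $d\geq1$, $D=-i\nabla$ and $P=-\Delta$ on $\R^d$;
\item[(AB)] $d=2$, $D=-i\nabla+\alpha(-x_2,x_1)/|x|^2$ with $\alpha\in\R\setminus\mathbb Z$, and $P$ is the Friedrichs extension of $D^2$ from $C_c^\infty(\R^2\setminus\{0\})$.
\end{itemize}
Functions take values in $\C^N$, with $\langle u,z\rangle=\sum u_\mu\overline{z_\mu}$, and $P$ acts on each component. We write $H^1_P$ for the form domain of $P$, and
\[
\Sigma=\{f\in H^1_P:|x|f\in L^2\},\qquad
\|f\|_\Sigma^2=\|f\|_2^2+\|Df\|_2^2+\||x|f\|_2^2 .
\]

\begin{definition}
A potential $F:\C^N\to[0,\infty)$ is \emph{admissible} if it is smooth and positive on $\C^N\setminus\{0\}$ and $F(\lambda u)=|\lambda|^{p+2}F(u)$ for all $\lambda\in\C$. Its gradient $G=\nabla F$ is defined by $dF(u)z=\re\langle G(u),z\rangle$.
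\end{definition}

For $2/d<p<4/d$ and an admissible potential, the problem
\begin{equation}\label{eq:NLS}
i\partial_tu=Pu+G(u),\qquad u(0)=u_0\in\Sigma,
\end{equation}
has a unique solution in $C(\R;\Sigma)$. The usual defocusing NLS corresponds to $F(u)=|u|^{p+2}/(p+2)$ and $G(u)=|u|^pu$. All admissible equations share its scaling, its conservation of mass and energy, and its pseudoconformal law.

\begin{definition}
A solution of \eqref{eq:NLS} \emph{scatters in $\Sigma$} if $e^{itP}u(t)$ converges in $\Sigma$ as $t\to+\infty$ and as $t\to-\infty$.
\end{definition}

Let us recall what is known for the scalar equation. Tsutsumi and Yajima \cite{TY} proved that $e^{-it\Delta}u(t)$ converges in $L^2$ for all $2/d<p<4/d$. Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV} obtained convergence in $H^1$. Scattering in $\Sigma$ for all data was proved by Tsutsumi \cite{Ts}, Cazenave and Weissler \cite{CW}, and Nakanishi and Ozawa \cite{NO} when $p\geq p_{\rm S}(d)$. Here $p_{\rm S}(d)$ is the exponent of Strauss \cite{St}, the positive root of
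\[
dp^2+(d-2)p-4=0;\qquad p_{\rm S}(2)=\sqrt2 .
\]
Small data scatter in $\Sigma$ in the larger range $p>\max\{2/d,4/(d+2)\}$ \cite{CW,BFGV}. Whether the asymptotic state of a large solution belongs to $\Sigma$ below $p_{\rm S}$ is raised as a question in \cite{BGTV}. Recently Bellazzini, Forcella, Georgiev and Ozawa \cite{BFGO} proved scattering in $\Sigma$ slightly below $p_{\rm S}$, in an interval of powers that shrinks as the datum grows. The magnetic problem was taken up by Fanelli, Georgiev, Lucente and Visciglia \cite{FGLV}, whose paper is our starting point.

\smallskip
\noindent{\bf Known results in the plane, for arbitrary scalar data in $\Sigma$.}
\begin{itemize}
\item In case (F), scattering holds in $\Sigma$ for $p\geq\sqrt2$, and in $H^1$ for $p>1$.
\item In case (AB), it holds in $\Sigma$ for $p\geq2$, and in $H^1_P$ for $p>1$ \cite{FGLV}.
\end{itemize}

In these works $p_{\rm S}$ enters as the condition for a time integral to converge, and one could suspect that it only reflects the method. Our main result shows that it is a true threshold.

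\begin{theorem}[Failure of $\Sigma$ scattering below the Strauss exponent]\label{thm:main}
Assume \textup{(F)} or \textup{(AB)}, and let
\[
\max\Bigl\{\frac2d,\frac4{d+2}\Bigr\}<p<p_{\rm S}(d).
\]
For every $k\in\mathbb N$ and $\eta>0$ there are $N$, an admissible potential on $\C^N$ with
\begin{equation}\label{eq:close}
\bigl|\partial_u^j\bigl(G(u)-|u|^pu\bigr)\bigr|\leq\eta\,|u|^{p+1-j},
\qquad u\neq0,\quad0\leq j\leq k,
\end{equation}
and a datum $u_0\in\Sigma$ whose solution does not scatter in $\Sigma$. More precisely, as $t\to+\infty$, $e^{itP}u(t)$ converges in $L^2$ to a state $u_+$ with $|x|u_+\notin L^2$, and
\begin{equation}\label{eq:rate}
\bigl\||x|e^{itP}u(t)\bigr\|_2\asymp t^{\frac12+\frac d4-\frac1p}.
\end{equation}
In the plane, the same $N$ and $F$ serve for \textup{(F)} and for every flux.
\end{theorem}

In \eqref{eq:close}, derivatives are measured in the norm of real multilinear maps. The second result shows that the upper bound on $p$ cannot be improved.

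\begin{theorem}[$\Sigma$ scattering from the Strauss exponent on]\label{thm:pos}
Assume \textup{(F)} or \textup{(AB)}, and let $p_{\rm S}(d)\leq p<4/d$. For every $N$, every admissible potential and every $u_0\in\Sigma$, the solution of \eqref{eq:NLS} scatters in $\Sigma$.
\end{theorem}

In case (F), Theorem~\ref{thm:pos} is the classical result carried over to systems. In case (AB) it covers the range $\sqrt2\leq p<2$ left open in \cite[Remark~1.6]{FGLV}.

\begin{remark}[The resulting picture]
Call $\Sigma$ scattering \emph{stable} at the power $p$ if there are $k$ and $\eta$ such that, for every $N$ and every admissible potential satisfying \eqref{eq:close}, all data in $\Sigma$ scatter in $\Sigma$. In the plane, for $1<p<2$ and any flux, the two theorems say that
\[
\text{$\Sigma$ scattering is stable if and only if }p\geq\sqrt2 .
\]
The same holds in every dimension with the threshold $p_{\rm S}(d)$, among the mass-subcritical powers $p>\max\{2/d,4/(d+2)\}$. For $k\geq1$ and $\eta<1$, the potentials in Theorem~\ref{thm:main} are strictly convex.
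\end{remark}

\begin{remark}[What is not proved]
The number of components and the datum in Theorem~\ref{thm:main} depend on $k$ and $\eta$. We do not decide whether the unperturbed equation scatters in $\Sigma$ for all data below $p_{\rm S}$. The theorem shows that this cannot follow from any argument that is independent of $N$ and survives small smooth changes of the nonlinearity. Several components are needed even to speak of such changes, since for $N=1$ every admissible potential is a multiple of $|u|^{p+2}$.
\end{remark}

The closest earlier construction is Tao's blow-up theorem for energy-supercritical defocusing systems with a forcing term \cite{Tao18}. We take from it the order of the choices: first the densities of the conserved quantities, then the solution, and last the potential. We also borrow the use of a potential for the mass law. In \cite{Tao18} the nonlinearity is not controlled, and most of our work goes into obtaining \eqref{eq:close}.

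We look for a self-similar profile in a semiclassical regime. Its densities satisfy an underdetermined system of Euler type with a positive excess stress, like the subsolutions of convex integration \cite{DS}. The main obstruction to solving that system is an energy balance, and it can be removed by an arbitrarily small relative change of the pressure when $p<p_{\rm S}$. We then realize the densities by finitely many WKB streams, each of which almost satisfies the dispersion relation of the \emph{unperturbed} equation. Finally, we split every stream into many streams with slightly different velocities. Their relative phases determine the radial position with great precision, and this lets us correct the remaining error by a potential with small derivatives.

Section~\ref{sec:prelim} collects the Cauchy theory and the pseudoconformal transformation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:pos} in Section~\ref{sec:pos}.

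\section{Functional preliminaries}\label{sec:prelim}

Throughout, $2/d<p<4/d$ and
\[
a=2-\frac{dp}2,\qquad s=\frac2p-\frac d2,\qquad n=\frac d2-s,\qquad
b=2s-np=-\frac{dp^2+(d-2)p-4}{p}.
\]
Then $0<a<1$, $0<s<d/2$ and $np=2(1-a)\in(0,2)$. Moreover,
\begin{equation}\label{eq:exponents}
s<1\iff p>\frac4{d+2},\qquad\quad b>0\iff1-s<a\iff p<p_{\rm S}(d).
\end{equation}
An admissible potential satisfies $F(u)\asymp|u|^{p+2}$, $|\partial_uG(u)|\lesssim|u|^p$ and $\im\langle G(u),u\rangle=0$. Gauge invariance gives $|D(G(u))|\lesssim|u|^p|Du|$.

\subsection{The Cauchy problem}

In case (AB) we use the following facts, all recalled in \cite[Section~2]{FGLV}. One has $H^1_P=\{f\in H^1:f/|x|\in L^2\}$ and $|\nabla|f||\leq|Df|$. The group $e^{-itP}$ is strongly continuous on $\Sigma$ and obeys the usual $L^2$ Strichartz estimates \cite{FFFP,KT}. Finally, $|e^{-\tau P}f|\leq e^{\tau\Delta}|f|$ \cite{MOR}.

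\begin{lemma}\label{lem:infty}
In case \textup{(AB)}, $\|f\|_\infty\lesssim\|f\|_m+\|P^{1/2}f\|_4$ for $f\in H^1_P$ and $2\leq m<\infty$.
\end{lemma}

\begin{proof}
By the spectral theorem,
\[
f=e^{-P}f+\frac1{\sqrt\pi}\int_0^\infty\bigl(\tau^{-1/2}-\mathbf 1_{\tau>1}(\tau-1)^{-1/2}\bigr)e^{-\tau P}P^{1/2}f\,d\tau .
\]
Now use $\|e^{-\tau P}\|_{L^m\to L^\infty}\lesssim\tau^{-1/m}$, with $m=4$ under the integral.
\end{proof}

\begin{proposition}\label{prop:cauchy}
Let $c$ be smooth and positive on an interval $I$. For every datum in $\Sigma$, the equation $\pm i\partial_tz=Pz+c(t)G(z)$ has a unique solution in $C(I;\Sigma)$. It conserves mass and satisfies
\begin{gather}
\frac d{dt}\Bigl(\frac12\|Dz\|_2^2+c(t)\int F(z)\Bigr)=c'(t)\int F(z),\label{eq:energy}\\
\bigl|\|\beta z(t)\|_2-\|\beta z(t')\|_2\bigr|\leq2\Bigl|\int_{t'}^t\|Dz\|_2\Bigr|,
\qquad\beta=(|x|-R)_+,\quad R\geq0.\label{eq:moment}
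\end{gather}
On bounded subsets of $\Sigma$, the flow is continuous for the $L^2$ topology. In case \textup{(F)}, $\nabla z$ has locally finite Strichartz norms. In case \textup{(AB)}, $z\in L^4_{\rm loc}(I;L^\infty)$.
\end{proposition}

\begin{proof}
Case (F) is classical \cite[Chapters~4 and~6]{Caz}; the proofs use only the properties of $G$ listed above. In case (AB), $\|G(z)\|_\Sigma\lesssim\|z\|_\infty^p\|z\|_\Sigma$. Since $P^{1/2}$ commutes with the group, Lemma~\ref{lem:infty} and the $L^4_{t,x}$ Strichartz estimate bound the Duhamel term on an interval of length $T\leq1$, in $L^\infty\Sigma\cap L^4L^\infty$, by
\[
CT^{1-p/4}\|z\|_{L^4L^\infty}^p\|z\|_{L^\infty\Sigma}.
\]
For small $T$, the Duhamel map is therefore a contraction on a ball of this space with the $L^\infty L^2$ distance. As $G(z)\in L^1_{\rm loc}\Sigma$, mass conservation, \eqref{eq:energy} and \eqref{eq:moment} follow by the usual computations (see \cite{Oz} and \cite[Section~4.2]{FGLV}). They give global existence. Uniqueness and $L^2$ continuity follow from the Strichartz estimate with space exponent $p+2$.
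\end{proof}

\subsection{The pseudoconformal transformation}

For $t=1/\tau>0$ write
\[
u(t,x)=t^{-d/2}e^{i|x|^2/4t}\,v(1/t,x/t).
\]
Then \eqref{eq:NLS} on $t>0$ is equivalent to
\begin{equation}\label{eq:v}
-i\partial_\tau v=Pv+\tau^{-a}G(v),\qquad\tau>0 .
\end{equation}
In case (AB) this is the computation of \cite[Proposition~2.3]{FGLV}, which rests on the vector potential being tangential and homogeneous of degree $-1$. The lens identity of that proposition (see \cite{Tao09} for case (F)), written in terms of $v$, reads
\begin{equation}\label{eq:lens}
e^{itP}u(t)=\mathcal U_\tau v(\tau),\qquad
\mathcal U_\tau f=e^{i\sigma(P+|y|^2)}\bigl[e^{i\tau|y|^2/4}\lambda^{d/2}f(\lambda y)\bigr],
\end{equation}
where $\lambda=\sqrt{4+\tau^2}$ and $\sigma=\frac12\arctan(2/\tau)$. For $0\leq\tau\leq1$, the operators $\mathcal U_\tau^{\pm1}$ are uniformly bounded and strongly continuous in $\tau$, both on $L^2$ and on $\Sigma$. Thus, in either space, $e^{itP}u(t)$ converges as $t\to+\infty$ exactly when $v(\tau)$ converges as $\tau\to0$.

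\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $s<1$ and $b>0$. We fix $k$ and a small $\eta>0$. It suffices to prove \eqref{eq:close} with $C\eta$ in place of $\eta$, where $C$ depends only on $k$ and $p$. The notation $\cO(r^{-m})$ stands for a function whose $j$th derivative is $O(r^{-m-j})$ for every $j$, as $r\to\infty$. For functions of $r$ we write $\dv J=J'+(d-1)J/r$ and $\Delta\rho=\dv\rho'$.

\subsection{The profile equation and its moments}

Let $h>0$, and let $\Omega=\operatorname{diag}(\omega_\mu)$ be a real matrix. If $F$ is invariant under the group $e^{i\theta\Omega}$, then
\begin{equation}\label{eq:ss}
v_{\rm ss}(\tau,y)=(4h)^{-1/p}\,\tau^{-n/2}\,e^{i(\log\tau)\Omega/4h}\,
\psi\Bigl(\frac{\sqrt h\,|y|}{2\sqrt\tau}\Bigr)
\end{equation}
solves \eqref{eq:v} with $P=-\Delta$ if and only if
\begin{equation}\label{eq:profile}
\cL\psi:=h^2\Delta\psi+2ih(r\psi'+n\psi)+\Omega\psi=G(\psi).
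\end{equation}
The heart of the proof is the following statement.

\begin{proposition}\label{prop:profile}
There are $N$, $h$, $\Omega$, an admissible potential which is invariant under $e^{i\theta\Omega}$ and satisfies \eqref{eq:close} with $C\eta$, and a solution $\psi$ of \eqref{eq:profile} which is a smooth function of $r^2\in[0,\infty)$, such that
\begin{equation}\label{eq:tail}
\psi_\mu(r)=r^{-n+i\omega_\mu/2h}\bigl(\psi_\mu^\infty+\cO(r^{-np})\bigr),
\qquad\psi^\infty\in\C^N\setminus\{0\}.
\end{equation}
\end{proposition}

The \emph{moments} of $\psi$ are
\[
\rho=|\psi|^2,\quad J=h\im\langle\psi',\psi\rangle,\quad K=h^2|\psi'|^2,\quad
e=\langle\Omega\psi,\psi\rangle,\quad Y=h\im\langle\psi',\Omega\psi\rangle .
\]
A direct computation gives
\begin{align*}
\im\langle\cL\psi,\psi\rangle&=h(\dv J+r\rho'+2n\rho),&
\re\langle\cL\psi,\psi\rangle&=\tfrac{h^2}2\Delta\rho-K-2rJ+e,\\
\im\langle\cL\psi,\Omega\psi\rangle&=h(\dv Y+re'+2ne),&
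\re\langle\cL\psi,\psi'\rangle&=\tfrac12(K+e)'+\tfrac{d-1}rK+2nJ .
\end{align*}
Hence, for a real function $f$, the conditions
\begin{equation}\label{eq:compat}
\im\langle\cL\psi,\psi\rangle=\im\langle\cL\psi,\Omega\psi\rangle=0,\quad
\re\langle\cL\psi,\psi\rangle=(p+2)f,\quad\re\langle\cL\psi,\psi'\rangle=f'
\end{equation}
are equivalent to the following system, which we call $(S_h)$:
\begin{gather}
\dv J+r\rho'+2n\rho=0,\qquad\dv Y+re'+2ne=0,\label{eq:cons}\\
\tfrac p2f'+\dv K+(rJ)'+2nJ=\tfrac{h^2}4(\Delta\rho)',\label{eq:mom}\\
e=(p+2)f+K+2rJ-\tfrac{h^2}2\Delta\rho .\label{eq:lag}
\end{gather}
A solution of \eqref{eq:profile} satisfies \eqref{eq:compat} with $f=F(\psi)$, by the symmetries of $F$, Euler's identity and the chain rule. If we define $M$ and $Z$ by
\begin{equation}\label{eq:MZ}
2sM=r^{d-1}(J+r\rho),\qquad2sZ=r^{d-1}(Y+re),
\end{equation}
then \eqref{eq:cons} becomes $M'=r^{d-1}\rho$ and $Z'=r^{d-1}e$. A solution of $(S_h)$ is \emph{regular} if $\rho$, $J/r$, $K/r^2$, $f$, $e$ and $Y/r$ are smooth functions of $r^2\in[0,\infty)$.

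From now on $\delta$ is a small parameter, and
\[
h=\delta^{4k+6},\qquad Q=\lceil1/h\rceil,\qquad\pi_m=\frac{2m-1}Q-1\quad(1\leq m\leq Q).
\]
A \emph{stream} of frequency $\omega$ consists of $2Q$ components, indexed by $\sigma\in\{0,1\}$ and $1\leq m\leq Q$. The component $\mu=(\sigma,m)$ has $\omega_\mu=\delta(\lfloor\omega/\delta\rfloor+\sigma)$ and $\pi_\mu=\pi_m$. The $Q$ components of a stream with the same $\sigma$ form a \emph{block}. For any finite family of streams we set
\[
F_*(u)=\frac{|u|^{p+2}}{p+2}+\frac\delta2|u|^p\sum_\mu\pi_\mu|u_\mu|^2 .
\]
Its gradient has components $V_\mu u_\mu$, where
\begin{equation}\label{eq:Vmu}
V_\mu=\rho^{p/2}\Bigl(1+\delta\pi_\mu+\frac{p\delta}{2\rho}\sum_{\mu'}\pi_{\mu'}\rho_{\mu'}\Bigr),
\qquad\rho_\mu=|u_\mu|^2,\quad\rho=\sum_\mu\rho_\mu .
\end{equation}

\subsection{Exact solutions near infinity}

\begin{lemma}\label{lem:ext}
Let $c>0$ and $\bar\omega\in\R$, and consider three streams with frequencies $\omega_j=\bar\omega+j-2$, $j=1,2,3$. There is $R_0$ such that, for all small $\delta$, the equation $\cL\psi=\nabla F_*(\psi)$ has a solution $\psi_\mu=\sqrt{\rho_\mu}\,e^{i\theta_\mu/h}$ on $[R_0,\infty)$ which satisfies \eqref{eq:tail}. With $w_\mu=\theta_\mu'$, it has the following properties.
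\begin{enumerate}
\item As $\delta\to0$, $2Q\rho_\mu\to\rho_j>0$ and $w_\mu\to w_j$ in $C^\infty_{\rm loc}$, uniformly for $\mu$ in the $j$th stream. The limits satisfy $\omega_j=w_j^2+2rw_j+(\rho_1+\rho_2+\rho_3)^{p/2}$ and
\[
\rho_j=r^{-2n}\bigl(\tfrac c3+\cO(r^{-2})\bigr),\qquad
2rw_j=\omega_j-c^{p/2}r^{-np}+\cO(r^{-2}).
\]
\item If $\mu,\mu'$ belong to the same block, then, uniformly in $r$ and $\delta$,
\[
\frac{\rho_\mu}{\rho_{\mu'}}=1+O(\delta),\qquad
w_\mu-w_{\mu'}=-\delta(\pi_\mu-\pi_{\mu'})\frac{c^{p/2}}{2r^{1+np}}\bigl(1+O(r^{np-2})\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=r^2$ and $y_\mu=-2ihr\psi_\mu'/\psi_\mu$. The equation becomes
\begin{equation}\label{eq:riccati}
(1-ih\partial_\zeta)y_\mu=\omega_\mu+2ihn-V_\mu+\frac{ih(d-2)y_\mu}{2\zeta}-\frac{y_\mu^2}{4\zeta}.
\end{equation}
We solve it among bounded holomorphic functions on a half-plane $\re\zeta>\zeta_0$. There $1-ih\partial_\zeta$ has the inverse
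\[
\mathcal Ty(\zeta)=\int_0^\infty e^{-t}y(\zeta+iht)\,dt,
\]
of norm one. Set $\tilde y(\zeta)=\frac12\bigl(y(\zeta)+\overline{y(\bar\zeta)}\bigr)$ and
\begin{equation}\label{eq:rhomu}
\rho_\mu=\frac c{6Q}\,\zeta^{-n}\Bigl(1+\frac{\tilde y_\mu}{2\zeta}\Bigr)^{-1}
\exp\Bigl(s\int_\zeta^{\zeta+\infty}\frac{\tilde y_\mu(\xi)\,d\xi}{\xi(2\xi+\tilde y_\mu(\xi))}\Bigr),
\end{equation}
and define $V_\mu$ by \eqref{eq:Vmu}. On a fixed large ball for the norm $\sup_{\mu,\zeta}|y_\mu|$, we have $6Q\rho_\mu=c\zeta^{-n}(1+O(1/|\zeta|))$ and $V_\mu=O(|\zeta|^{-np/2})$. The right side of \eqref{eq:riccati} has Lipschitz constant $O(1/\zeta_0)$ on this ball, uniformly in $\delta$. The contraction principle gives a solution for large $\zeta_0$.

For real $\zeta$, the function $\psi_\mu=\exp\int iy_\mu\,dr/(2hr)$ solves the $\mu$th equation with the real potential $V_\mu$. Hence $|\psi_\mu|^2$ solves the linear equation $\dv(\varrho\,(w_\mu+r))=2s\varrho$, where $w_\mu=\tilde y_\mu/2r$. So does \eqref{eq:rhomu}. A choice of the constant in $\psi_\mu$ therefore gives $|\psi_\mu|^2=\rho_\mu$, and $\psi$ solves the nonlinear equation. By \eqref{eq:riccati}, $y_\mu=\omega_\mu+2ihn+O((\re\zeta)^{-np/2})$. Cauchy's estimates then yield \eqref{eq:tail}.

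The same fixed point problem makes sense with $h=\delta=0$ and frequencies $\omega_j$. Its solution depends only on $j$, and defines $\rho_j$ and $w_j$ with the stated expansions. On $\re\zeta>\zeta_0+1$ it has bounded derivative, so it solves the problem for $\delta>0$ up to $O(\delta)$. The two solutions thus differ by $O(\delta)$ there. This proves (1) and the first part of (2).

Finally, subtract the equations of two components of a block:
\[
y_\mu-y_{\mu'}=\mathcal T\bigl[-\delta(\pi_\mu-\pi_{\mu'})\rho^{p/2}+O(1/|\zeta|)(y_\mu-y_{\mu'})\bigr].
\]
This gives first $y_\mu-y_{\mu'}=O(\delta|\pi_\mu-\pi_{\mu'}|)$, and then (2), because $\mathcal T\rho^{p/2}=c^{p/2}\zeta^{-np/2}+O(1/\re\zeta)$.
\end{proof}

The moments of this solution, with $f=F_*(\psi)$, solve $(S_h)$. As $\delta\to0$ they converge to
\[
(\rho,J,K,e,Y)^{\ext}=\sum_{j=1}^3\rho_j\,(1,w_j,w_j^2,\omega_j,\omega_jw_j),\qquad
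f^{\ext}=\frac{(\rho^{\ext})^{1+p/2}}{p+2}.
\]
We call this limit the \emph{exterior solution} of $(S_0)$.

\subsection{The limit system}

\begin{lemma}\label{lem:limit}
For suitable $c$ and $\bar\omega$, there is a regular solution of $(S_0)$ which equals the exterior solution for large $r$ and satisfies, on $[0,\infty)$,
\begin{equation}\label{eq:strict}
\rho>0,\qquad\frac{K-J^2/\rho}{r^2}>0,\qquad
\Bigl|\frac{(p+2)f}{\rho^{1+p/2}}-1\Bigr|<\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $U=r+J/\rho$ and $T=K-J^2/\rho$. For $h=0$, the first equation in \eqref{eq:cons} and \eqref{eq:mom} are equivalent to
\begin{equation}\label{eq:euler}
\dv(\rho U)=2s\rho,\qquad\tfrac p2f'+\dv T=\tfrac12\rho\,(r^2-U^2)' .
\end{equation}
A positive function $U$ determines $\rho$ up to a constant factor, through $M'=2sM/U$ and $\rho=2sM/(r^{d-1}U)$. Where $U=2sr/d$, the density is constant.

\emph{First step: a model solution.}
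Choose a smooth nondecreasing function $H_0\leq(1-4s^2/d^2)r^2$, with equality on $[0,1]$, which is constant on $[2,\infty)$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For $\lambda\geq0$ set $H_\lambda=H_0-\lambda\chi$. Let $\rho_\lambda$ be the density determined by $U=(r^2-H_\lambda)^{1/2}$, normalized to be $1$ on $[0,1]$. Then $\rho_\lambda=r^{-2n}(c_\lambda+\cO(r^{-2}))$ with $c_\lambda>0$. For small $\varepsilon\geq0$, let $\rho_{\lambda,\varepsilon}$ be the density, with the same normalization, determined by
\[
U_{\lambda,\varepsilon}^2=r^2-H_\lambda-\varepsilon\bigl(\rho_\lambda^{p/2}-1\bigr).
\]
The difference $1/U_{\lambda,\varepsilon}-1/U_{\lambda,0}$ vanishes on $[0,1]$ and is $O(\varepsilon r^{-3})$. Hence $\rho_{\lambda,\varepsilon}=(1+O(\varepsilon))\rho_\lambda$, uniformly in $r$ and for bounded $\lambda$. Define
\[
T_1=\frac{r^{1-d}}2\int_0^r\rho_{\lambda,\varepsilon}H_\lambda'\,y^{d-1}dy,\qquad
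f_1=-\frac\varepsilon p\int_r^\infty\rho_{\lambda,\varepsilon}\bigl(\rho_\lambda^{p/2}\bigr)'dy .
\]
Then \eqref{eq:euler} holds, and $(p+2)f_1=\varepsilon\rho_\lambda^{1+p/2}(1+O(\varepsilon))$.

Suppose first that $\varepsilon=0$. The part of the integral defining $T_1(3)$ over $[0,2]$ is positive and independent of $\lambda$. The part over $[2,3]$ equals
\[
-2s\lambda\int_2^3\frac{M\chi'}U\leq-\frac{2s\lambda}{d\sqrt{9+\lambda}} .
\]
Thus $T_1(3)$ changes sign between $\lambda=0$ and some $\lambda_1$. This persists for small $\varepsilon>0$, and we choose $\lambda\in(0,\lambda_1)$ with $T_1(3)=0$. Since $H_\lambda'\geq0$ on $[0,2]$ and $H_\lambda'\leq0$ afterwards, $T_1$ is nonnegative. It vanishes for $r\geq3$ and is a multiple of $r^2$ on $[0,1]$.

Set $c=\varepsilon^{2/p}c_\lambda$ and $\bar\omega=\varepsilon-H_\lambda(3)$. Multiply $\rho_{\lambda,\varepsilon}$, $T_1$ and $f_1$ by the constant $\varepsilon^{2/p}(1+O(\varepsilon))$ which makes the density asymptotic to $cr^{-2n}$. For small $\varepsilon$, the resulting model satisfies the last inequality in \eqref{eq:strict} with $\eta/3$.

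\emph{Second step: gluing.}
Both the model and the exterior solution satisfy
\[
U^2=r^2+\bar\omega-c^{p/2}r^{-np}+\cO(r^{-2}),\qquad\rho=r^{-2n}(c+\cO(r^{-2})).
\]
For the exterior solution, $T/\rho=\frac1{6r^2}+\cO(r^{-4})$. Let $X$ be large, and add $X^{-1}r^2\langle r\rangle^{-4}$ to the ratio $T/\rho$ of the model. With a cutoff at scale $X$, pass from the model values of $U^2$ and $T/\rho$ to the exterior ones on $[X,2X]$. Then solve \eqref{eq:euler} for $\rho$ and $f$, with their exterior values for $r\geq2X$.

Compared with the model, $\rho$ changes by a factor $1+O(X^{-2})$. The equation for $f'$ acquires further terms of size $O(X^{-1}\langle r\rangle^{-2n-3})$ for $r\leq X$, and $O(r^{-2n-3})$ for $r\geq X$. Since $np<2$, the change in $f$ is $o(1)\langle r\rangle^{-2n-np}$ as $X\to\infty$, whereas $\rho^{1+p/2}\asymp\langle r\rangle^{-2n-np}$. We fix $X$ so large that \eqref{eq:strict} holds with $2\eta/3$.

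\emph{Third step: the energy balance.}
Define $e$ by \eqref{eq:lag}. Let $Z$ be the primitive of $r^{d-1}e$ which takes its exterior values for large $r$, and define $Y$ by \eqref{eq:MZ}. Now $(S_0)$ holds for $r>0$, and the solution is regular if and only if $Z(0)=0$.

Let $g\in C_c^\infty(0,\infty)$ satisfy $\int r^{1-d}g\,dr=0$. Adding $g$ to $M$ and leaving $K$ unchanged adds to the solution
\[
\dot\rho=r^{1-d}g',\quad\dot J=2sr^{1-d}g-r\dot\rho,\quad
\tfrac p2\dot f=-r\dot J+2n\int_r^\infty\dot J,\quad\dot e=(p+2)\dot f+2r\dot J .
\]
Since $\int\dot J\,dr=(2s+2-d)\int r^{1-d}g\,dr=0$, these functions vanish outside any interval containing the support of $g$. Integration by parts gives
\[
\int r^d\dot J\,dr=2(s+1)\int rg\,dr,\qquad
\frac p2\int r^{d-1}\dot f\,dr=-\frac{2s}d\int r^d\dot J\,dr .
\]
As $s(p+2)-dp/2=b$, the value $Z(0)$ changes by
\begin{equation}\label{eq:key}
-\int r^{d-1}\dot e\,dr=\frac{8(s+1)\,b}{dp}\int rg\,dr .
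\end{equation}

Fix $g_0\in C_c^\infty(1,2)$ with $\int r^{1-d}g_0=0$ and $\int rg_0=1$, and take $g=\beta X_1^{-2}g_0(r/X_1)$. Because $b\neq0$, there is $\beta$, independent of $X_1$, for which the new $Z(0)$ vanishes. On $[X_1,2X_1]$ we have
\[
\dot\rho=O(X_1^{-d-2}),\qquad\dot J=O(X_1^{-d-1}),\qquad\dot f=O(X_1^{-d}).
\]
On the same interval $\rho\asymp X_1^{-2n}$, $J=O(X_1^{-2n-1})$, $T\asymp X_1^{-2n-2}$ and $f\asymp X_1^{b-d}$. The relative changes of $\rho$ and $T$ are therefore $O(X_1^{-2s})$, and that of $f$ is $O(X_1^{-b})$. Because $b>0$, \eqref{eq:strict} still holds for large $X_1$.
\end{proof}

\subsection{From the moments to a profile}

Fix the solution of Lemma~\ref{lem:limit}. Choose $R\geq R_0$ so large that it equals the exterior solution for $r\geq R$, and that the last factor in Lemma~\ref{lem:ext}(2) lies in $[1/2,2]$ there. Fix a smooth function $\ell$, with $\ell'>0$ for $r>0$, such that
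\[
\ell=r^2\ \text{ near }0,\qquad\ell'=\tfrac12c^{p/2}r^{-1-np}\ \text{ for }r\geq R .
\]
Note that $\ell$ is bounded.

\emph{First step: moments for $\delta>0$.}
Take the differences between the functions $M,K$ of the solution in Lemma~\ref{lem:ext} and their limits. Multiply them by a cutoff which is $0$ for $r\leq R$ and $1$ for $r\geq R+1$, and add them to $M,K$. Add also $\beta_\delta g$ to $M$, where $g\in C_c^\infty(0,R)$ is fixed, $\int r^{1-d}g=0$ and $\int rg=1$. This determines $\rho^\delta,J^\delta,K^\delta$. Solve $(S_h)$ for $f^\delta,e^\delta,Z^\delta$, with the values given by Lemma~\ref{lem:ext} for $r\geq R+1$.

Formula \eqref{eq:key} remains valid, since the additional terms in $\dot e$ are multiples of $\Delta\dot\rho$. So we can choose $\beta_\delta\to0$ with $Z^\delta(0)=0$. We obtain regular solutions of $(S_h)$ which converge in $C^\infty_{\rm loc}$ to the solution of Lemma~\ref{lem:limit}. For $r\geq R+1$ they are the moments of the solution in Lemma~\ref{lem:ext}.

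\emph{Second step: three streams near each point.}
We claim that every $r_0\in[0,R+2)$ has a neighborhood on which
\begin{equation}\label{eq:streams}
(\rho,J,K,e,Y)=\sum_{j=1}^3\rho_j\,(1,w_j,w_j^2,\omega_j,\omega_jw_j),
\end{equation}
with constants $\omega_j$ and smooth functions $\rho_j>0$, $w_j$ such that
\begin{equation}\label{eq:shell}
\bigl|\omega_j-w_j^2-2rw_j-\rho^{p/2}\bigr|\leq2\eta\rho^{p/2},\qquad
\det(1,w_j,\omega_j)_{j=1,2,3}\neq0 .
\end{equation}
If $r_0=0$, here and below we work with $w_j/r$, $J/r$, $K/r^2$, $Y/r$ and with smooth functions of $r^2$; in particular $w_j/r$ replaces $w_j$ in the determinant.

It suffices to achieve this at $r_0$, with strict inequality. Indeed, the $\omega_j$ are then not all equal, so the two linear equations for $\rho$ and $e$ can be solved for the $\rho_j$ nearby. The other three equations are solved for the $w_j$ by the implicit function theorem, since their Jacobian is $2\rho_1\rho_2\rho_3$ times the determinant.

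Let $V=(p+2)f/\rho$ at $r_0$. If $r_0>0$, choose a positive measure with three distinct atoms $w_j$, of masses $\rho_j$, whose moments of order $0,1,2,3$ are
\[
\rho,\qquad J,\qquad K,\qquad Y-VJ-2r_0K .
\]
This is possible because $K>J^2/\rho$. Indeed, normalize the mass, mean and variance to $1,0,1$, and call $t$ the third moment. Put mass $1/2$ at $0$, and distribute the rest with mean zero on the roots of $X^2-tX-2$. Now set $\omega_j=V+w_j^2+2r_0w_j$. Then \eqref{eq:streams} holds by \eqref{eq:lag}, the inequality follows from \eqref{eq:strict}, and the determinant is a Vandermonde determinant.

At $r_0=0$, \eqref{eq:lag} and \eqref{eq:cons} give $e=V\rho$ and $Y/r=VJ/r$. We take
\[
\rho_j=\frac\rho3,\qquad\Bigl(\frac{w_j}r\Bigr)_j=\frac J{r\rho}+\beta(-1,0,1),\qquad(\omega_j)_j=V+\varepsilon(1,-2,1),
\]
where $\frac23\beta^2\rho=(K-J^2/\rho)/r^2>0$ and $\varepsilon>0$ is small. This proves the claim.

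Cover $[0,R+\frac32]$ by finitely many relatively open intervals $I\subset[0,R+2)$ such that \eqref{eq:streams} and \eqref{eq:shell} hold on their closures. Add the interval $I_\infty=(R+1,\infty)$, where they hold with the limit streams of Lemma~\ref{lem:ext}. Choose smooth $\chi_I$ supported in $I$, constant near $0$, with $\sum\chi_I^2=1$. The components of $\psi$ are indexed by $\mu=(I,j,\sigma,m)$, with three streams for each interval. This fixes $N$ and $\Omega$.

\emph{Third step: exact moments.}
On $I_\infty$, let $\rho_\mu$ and $w_\mu^0$ be the densities and velocities of Lemma~\ref{lem:ext}. On any other $I$, set
\[
\rho_\mu=\frac{\rho_j^\delta}{2Q},\qquad w_\mu^0=w_j-\delta\pi_m\ell',
\]
where $\rho_j^\delta\to\rho_j$ are chosen so that $\sum\rho_\mu=\rho^\delta$ and $\sum\omega_\mu\rho_\mu=e^\delta$. These sums, and the next ones, run over the components attached to $I$. On each interval we then put $w_\mu=w_\mu^0+y_j(r)$ and require
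\[
\sum\rho_\mu w_\mu=J^\delta,\qquad\sum\omega_\mu\rho_\mu w_\mu=Y^\delta,\qquad
\sum\rho_\mu w_\mu^2=K^\delta-h^2\mathcal K .
\]
Here $\mathcal K$ is the sum of $|(\chi_I\sqrt{\rho_\mu})'|^2$ over all $N$ components; it is bounded in $C^\infty_{\rm loc}$. As $\delta\to0$, these three equations for $(y_1,y_2,y_3)$ converge to a system for which $y=0$ is a nondegenerate solution. So they have a unique small solution on $\bar I\cap[0,R+4]$, which tends to $0$ in $C^\infty$. For $r\geq R+2$ the solution is $y=0$. Finally, let
\[
\psi_\mu=\chi_I\sqrt{\rho_\mu}\,e^{i\theta_\mu/h},\qquad\theta_\mu'=w_\mu,
\]
with constants of integration such that, for $r\geq R+2$, $\psi$ is the solution of Lemma~\ref{lem:ext} completed by zeros.

The moments of $\psi$ are exactly $\rho^\delta,J^\delta,K^\delta,e^\delta,Y^\delta$. Hence \eqref{eq:compat} holds with $f=f^\delta$, and so does \eqref{eq:tail}. A component $Ae^{i\theta/h}$, with frequency $\omega$ and $w=\theta'$, is mapped by $\cL$ to
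\[
e^{i\theta/h}\bigl[(\omega-w^2-2rw)A+ih\bigl(2(w+r)A'+(\dv w+2n)A\bigr)+h^2\Delta A\bigr].
\]
Choose cutoffs $0\leq\tilde\chi_I\leq1$, compactly supported in $I\cap[0,R+\frac52)$ and equal to $1$ on $\operatorname{supp}\chi_I\cap[0,R+2]$. Let $\Lambda(r)$ be the diagonal matrix with entries
\[
\tilde\chi_I\,|\psi|^{-p}\bigl(\omega_\mu-w_\mu^2-2rw_\mu-V_\mu\bigr),
\]
where $V_\mu$ is evaluated at $u=\psi(r)$. It is bounded in $C^\infty$ as a function of $r^2$, and it is $O(h^2)$ for $r\geq R+2$, where the equation holds exactly. By \eqref{eq:shell}, for small $\delta$,
\begin{equation}\label{eq:residual}
\cL\psi-\nabla F_*(\psi)=|\psi|^p\Lambda\psi+O(h),\qquad\|\Lambda(r)\|\leq3\eta .
\end{equation}

\subsection{Construction of the nonlinearity}

In this subsection we use the fast variable $x=\delta\ell(r)/h$. A constant is called \emph{universal} if it depends at most on $p$ and on an order of differentiation. Other constants may depend on all the choices made so far, but not on $\delta$. All statements are for sufficiently small $\delta$.

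\emph{First step: a partition of unity along the profile.}
For a block $B=(I,j,\sigma)$ and $r\in I$, let $\Gamma_B(r)\in\C^Q$ be the unit vector proportional to $(\sqrt{\rho_\mu}e^{i\theta_\mu/h})_{\mu\in B}$ whose first entry is positive. Its entries have modulus $(1+O(\delta))Q^{-1/2}$. The phase of the $m$th entry minus that of the next one has $x$-derivative in $[1/Q,4/Q]$. These facts hold by construction on the bounded intervals, and by Lemma~\ref{lem:ext}(2) on $I_\infty$. For $r\leq R+4$, the higher $x$-derivatives of the phases tend to zero with $\delta$, and so do the $x$-derivatives of the logarithms of the moduli. Hence $|\partial_x^j\Gamma_B|\leq C_j$ there, with universal $C_j$. We claim that, for a universal $c_0\in(0,1]$,
\begin{equation}\label{eq:ruler}
1-|\langle\Gamma_B(r),\Gamma_B(r')\rangle|^2\geq c_0^2\min\{1,|x-x'|\}^2,\qquad r,r'\in I .
\end{equation}

Let $A=|x-x'|$, and write the scalar product as $\sum q_me^{i\Phi_m}$, with $q_m\geq1/(2Q)$ and $\sum q_m\leq1$. The left side of \eqref{eq:ruler} is at least
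\[
\sum_{m,m'}q_mq_{m'}\bigl(1-\cos(\Phi_m-\Phi_{m'})\bigr).
\]
The sequence $\Phi_m$ is monotone, with increments between $A/Q$ and $4A/Q$, and $A/Q=O(\delta)$ because $\ell$ is bounded. Thus, for each $m$, at least half of the differences $\Phi_m-\Phi_{m'}$ lie at distance at least $\frac1{20}\min\{1,A\}$ from $2\pi\mathbb Z$. This gives \eqref{eq:ruler}.

Let $\Pi(r)$ be the orthogonal projection of $\C^N$ onto the span of the vectors $\Gamma_B(r)$, over all blocks with $r\in I$. Put $\Theta(r,u)=|u-\Pi(r)u|/|u|$. Then $\Theta(r,\psi(r))=0$. The sine of the angle is a distance between complex lines, so \eqref{eq:ruler}, applied block by block, gives
\begin{equation}\label{eq:sep}
\Theta(r,u)+\Theta(r',u)\geq c_0\min\{1,|x-x'|\}\qquad\text{for all }u\neq0,\ r,r'\geq0 .
\end{equation}
Conversely, $\Theta(r,\psi(r'))\leq C_1|x-x'|$ if $r\leq R+3$ and $|x-x'|\leq1$.

Let $\varepsilon_0$ be a small universal constant, and let $r_\nu\in[0,R+3]$ be the points where $x=x_\nu:=\nu\varepsilon_0$, $\nu=0,1,\dots$. Take smooth functions $\varphi\geq0$ and $\beta$, with $\varphi=1$ on $[0,4]$, $\varphi=0$ on $[16,\infty)$, and $\beta(t)=1/t$ for $t\geq1/2$. Set
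\[
\varphi_\nu(u)=\varphi\Bigl(\frac{\Theta(r_\nu,u)^2}{C_1^2\varepsilon_0^2}\Bigr),\qquad
\varpi_\nu=\varphi_\nu\,\beta\Bigl(\sum_{\nu'}\varphi_{\nu'}\Bigr).
\]
These functions are homogeneous of degree zero, and invariant under multiplication of each block by a phase. By \eqref{eq:sep} and its converse, they have the following properties.
\begin{itemize}
\item The supports of the $\varpi_\nu$ have universally bounded overlap. Their derivatives are universally bounded on $|u|=1$, since $\Theta^2$ is a quotient of quadratic forms of norm at most one.
\item $\sum_\nu\varpi_\nu=1$ in a neighborhood of $\psi(r)$, for $r\leq R+3$.
\item If $\psi(r)\in\operatorname{supp}\varpi_\nu$, then $|x-x_\nu|\leq4C_1\varepsilon_0/c_0$.
\end{itemize}

\emph{Second step: removal of the error of size $\eta$.}
Set
\[
H(r,u)=|u|^p\Bigl(\frac12\langle\Lambda(r)u,u\rangle-\frac p{2(p+2)}\,
\frac{\langle\Lambda(r)\psi(r),\psi(r)\rangle}{|\psi(r)|^2}\,|u|^2\Bigr).
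\]
Its gradient in $u$ at $u=\psi(r)$ is $|\psi|^p\Lambda\psi$. Define
\[
F_1(u)=\sum_\nu\varpi_\nu(u)H(r_\nu,u).
\]
On $|u|=1$, each derivative of $F_1$ is bounded by a universal multiple of $\eta$. For $r\leq R+3$ and $u$ near $\psi(r)$,
\[
F_1(u)-H(r,u)=\sum_\nu\varpi_\nu(u)\bigl(H(r_\nu,u)-H(r,u)\bigr).
\]
Only indices with $|r_\nu^2-r^2|\lesssim h/\delta$ contribute, so the gradient of this difference is $O(h/\delta)$. By \eqref{eq:residual}, the new error
\[
\cD=\cL\psi-\nabla(F_*+F_1)(\psi)
\]
is $O(h/\delta)$. It vanishes for $r\geq R+\frac{11}4$.

For $r\leq R+4$, all derivatives of $\psi$, $\cL\psi$ and hence $\cD$ with respect to $x/\delta=\ell(r)/h$ are bounded. Interpolating these bounds with $\cD=O(h/\delta)$ gives
\begin{equation}\label{eq:Dbounds}
|\partial_x^j\psi|\lesssim\delta^{-j},\qquad|\partial_x^j\cD|\lesssim(h/\delta)^{1/2}\delta^{-j}.
\end{equation}
Let $f_2=f^\delta-(F_*+F_1)(\psi)$. The matrix $\Omega$ is constant on blocks, so $F_*+F_1$ is invariant under $e^{i\theta}$ and $e^{i\theta\Omega}$. Therefore \eqref{eq:compat} implies
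\begin{equation}\label{eq:Dcompat}
\re\langle\cD,i\psi\rangle=\re\langle\cD,i\Omega\psi\rangle=0,\quad
\re\langle\cD,\psi\rangle=(p+2)f_2,\quad\re\langle\cD,\partial_x\psi\rangle=\partial_xf_2 .
\end{equation}
In particular, $f_2$ obeys the same bounds as $\cD$. We now regard $\psi,\cD,f_2$ as functions of $x$. We extend them to $-1\leq x<0$, keeping these bounds, by Seeley's operator \cite{Se}. For $\psi$ we extend the scalar amplitude and phase of each block as functions of $r^2$; near $r=0$ the phases of $\Gamma_B$ are affine in $x$, and extend as they are.

\emph{Third step: exact correction.}
Fix $\nu$. The number of streams does not depend on $\delta$. So there is a stream whose blocks $B_0,B_1$ satisfy $|\psi_{B_\sigma}|\gtrsim1$ for $|x-x_\nu|\leq1$. Let their frequencies be $\omega$ and $\omega+\delta$. Let $\Gamma=\Gamma_{B_0}(r_\nu)$, and let $\Gamma^\perp$ be the part of $\partial_x\Gamma_{B_0}(r_\nu)$ orthogonal to $\Gamma$. Put
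\[
\xi(u)=\re\frac{\langle u_{B_0},\Gamma^\perp\rangle}{\langle u_{B_0},\Gamma\rangle}.
\]
The function $\xi(\psi(x))$ has derivative $|\Gamma^\perp|^2\geq c_0^2$ at $x_\nu$, by \eqref{eq:ruler}, and universally bounded derivatives nearby. It is therefore invertible, with bounded inverse derivatives, on an interval $|x-x_\nu|\leq c_1$ with universal $c_1$. We take $\varepsilon_0$ so small that $4C_1\varepsilon_0/c_0\leq c_1/4$.

Define $x(u)$ in this interval by $\xi(\psi(x(u)))=\xi(u)$, and then set
\[
\vartheta_\sigma=\arg\langle u_{B_\sigma},\psi_{B_\sigma}(x(u))\rangle,\qquad
\gamma=e^{i\vartheta_0}e^{i(\vartheta_1-\vartheta_0)(\Omega-\omega)/\delta},\qquad
\lambda=\frac{|u|}{|\psi(x(u))|}.
\]
The matrix $\gamma$ is well defined because $(\Omega-\omega)/\delta$ has integer entries. With $x=x(u)$, let
\[
E_\nu(u)=\lambda^{p+2}\Bigl(f_2(x)+\re\bigl\langle\cD(x),\lambda^{-1}\gamma^{-1}u-\psi(x)\bigr\rangle\Bigr).
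\]
We multiply $E_\nu$ by fixed cutoffs in $|\langle u_{B_0},\Gamma\rangle|/|u|$, in $x(u)-x_\nu$, and in the two quantities $|\langle u_{B_\sigma},\psi_{B_\sigma}(x(u))\rangle|/|u|$. They are chosen equal to one near the arc $\{\psi(x):|x-x_\nu|\leq c_1/2\}$. They are supported where $|x(u)-x_\nu|<c_1$ and the three quotients are bounded below. The result is smooth on $\C^N\setminus\{0\}$, homogeneous of degree $p+2$, and invariant under $e^{i\theta}$ and $e^{i\theta\Omega}$.

At a point $u=\psi(x)$ of that arc with $x\geq0$, we have $\lambda=1$ and $\gamma=1$. Hence $E_\nu=f_2$, and by \eqref{eq:Dcompat}
\begin{align*}
dE_\nu&=(p+2)f_2\,d\lambda+\partial_xf_2\,dx
+\re\bigl\langle\cD,\,du-\psi\,d\lambda-(d\gamma)\psi-\partial_x\psi\,dx\bigr\rangle\\
&=\re\langle\cD,du\rangle .
\end{align*}
Thus $F_2=\sum_\nu\varpi_\nu E_\nu$ satisfies $\nabla F_2(\psi(r))=\cD(r)$ for $r\leq R+3$. For $r>R+3$ both sides vanish, since $\cD=0$ and $f_2=0$ there.

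By \eqref{eq:Dbounds} and $\|(\Omega-\omega)/\delta\|\lesssim\delta^{-1}$, each differentiation of $E_\nu$ costs at most a factor $\delta^{-2}$. The supports have bounded overlap, so on $|u|=1$ the derivatives of $F_2$ of order at most $k+1$ are
\[
O\bigl((h/\delta)^{1/2}\delta^{-2(k+1)}\bigr)=O(\delta^{1/2}).
\]

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Take $F=F_*+F_1+F_2$. It has the required homogeneity and symmetries, and $\cL\psi=\nabla F(\psi)$. On $|u|=1$, the derivatives of $F-|u|^{p+2}/(p+2)$ of order at most $k+1$ are bounded by $C\eta+O(\delta^{1/2})$, with $C$ universal. For small $\delta$ this gives \eqref{eq:close} with a universal multiple of $\eta$. It also gives $F>0$ away from the origin, since $\eta$ is small.
\end{proof}

\subsection{Localization and conclusion}

We now fix the objects of Proposition~\ref{prop:profile}. The solution \eqref{eq:ss} has infinite mass, and we must localize it without adding a force. By \eqref{eq:tail}, as $\tau\to0$ it converges in $C^\infty_{\rm loc}(\R^d\setminus\{0\})$ to a function $v_0$ with $|v_0|=c'|y|^{-n}$, $c'>0$. Since $s<1$, \eqref{eq:tail} also gives
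\[
|\partial_y^\beta v_{\rm ss}|\lesssim(\sqrt\tau+|y|)^{-n-|\beta|},\qquad
\|\nabla v_{\rm ss}(\tau)\|_2=c''\tau^{(s-1)/2},\quad0<c''<\infty .
\]

\begin{lemma}\label{lem:approx}
There is $C_*$ such that, for every $\kappa>0$, there is a smooth function $v_{\ap}$, defined for small $\tau>0$ and supported in a fixed ball away from the origin, for which $\mathcal R=-i\partial_\tau v_{\ap}-Pv_{\ap}-\tau^{-a}G(v_{\ap})$ satisfies
\[
\|\mathcal R\|_2\lesssim\tau^\kappa,\quad\|v_{\ap}\|_\infty^p\leq C_*\tau^{a-1},\quad
\|Pv_{\ap}\|_2\lesssim\tau^{-C_*},\quad\|Dv_{\ap}\|_2\asymp\tau^{(s-1)/2}.
\]
As $\tau\to0$, $v_{\ap}$ converges in $L^2$ to a function that is not in $H^1_P$.
\end{lemma}

\begin{proof}
Let $\varrho=1-|y|$. Choose a smooth function $0\leq W\leq1$, positive exactly on $|y|<1$, which equals $1$ for $|y|\leq2/3$ and $e^{-1/\varrho}$ for small $\varrho>0$. On the annulus $1/2<|y|<1$ define $\phi_0=v_{\rm ss}$ and
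\[
\phi_{j+1}(\tau)=v_0+i\int_0^\tau\bigl(t^{-a}W^pG(\phi_j)-W^{-1}\Delta(W\phi_j)\bigr)\,dt .
\]
The iteration is local in $y$, so $\phi_j=v_{\rm ss}$ for $|y|<2/3$. The derivatives of $\log W$ grow like powers of $1/\varrho$, and $G$ is smooth away from $0$. By induction there are constants $C_j$ and $C_{j,\beta}$ such that, for $\tau\leq\varrho^{C_j}$,
\[
|\phi_j-v_0|\leq\tfrac12|v_0|,\qquad
|\partial_y^\beta(\phi_{j+1}-\phi_j)|+\tau|\partial_\tau\partial_y^\beta(\phi_{j+1}-\phi_j)|
\lesssim\tau^{(j+1)(1-a)}\varrho^{-C_{j,\beta}} .
\]
Take $j$ with $(j+1)(1-a)\geq\kappa+1$. The error of $W\phi_j$ in the free equation is $iW\partial_\tau(\phi_{j+1}-\phi_j)=O(\tau^\kappa)$. Multiply $W\phi_j$ by $\chi(\varrho^{C_j}/\tau)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. This creates errors only where $W=O(\tau^\infty)$. Extend the result by $v_{\rm ss}$ inside the annulus and by zero outside.

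Finally, translate the function to a center at distance $2$ from the origin. In case (AB), multiply it by $e^{-i\alpha\theta}$, where $\theta$ is a branch of the polar angle on the support. As $D(e^{-i\alpha\theta}f)=-ie^{-i\alpha\theta}\nabla f$, the bounds are unchanged. They follow from those for $v_{\rm ss}$, because $np/2=1-a$. The $L^2$ limit exists by dominated convergence. Near the center its modulus is a translate of $c'|y|^{-n}$, which is not in $H^1$ since $n+1>d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the solution from the singular time by compactness, in the manner of \cite{Me}. Below, the exponents $C$ do not depend on $\kappa$. Let $\tau_j\to0$, let $v_j$ solve \eqref{eq:v} with $v_j(\tau_j)=v_{\ap}(\tau_j)$, and put $z=v_j-v_{\ap}$. We work on an interval $[\tau_j,\tau]$ on which $\|z\|_{H^1_P}\leq1$.

For $u,z\in\C^N$ we have
\begin{equation}\label{eq:pointwise}
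|\im\langle G(u+z)-G(u),z\rangle|\lesssim|u|^p|z|^2+\mathbf1_{p>1}|z|^{p+2}.
\end{equation}
This is clear if $p>1$ or $|z|\leq|u|$. Otherwise it follows from $\im\langle G(u+z),z\rangle=-\im\langle G(u+z),u\rangle$. If $p>1$, then $d\leq2$, and $\|z\|_{p+2}^{p+2}\lesssim\|z\|_2^2\|z\|_{H^1_P}^p$. Hence in all cases
\[
\frac d{d\tau}\|z\|_2^2\leq\frac C\tau\|z\|_2^2+2\|\mathcal R\|_2\|z\|_2 .
\]
For large $\kappa$ this gives $\|z\|_2\lesssim\tau^\kappa$. By the Gagliardo--Nirenberg inequality, $\|z\|_{p+2}\lesssim\tau^{\vartheta\kappa}$, where $\vartheta=1-\frac{dp}{2(p+2)}>0$.

The function $v_{\ap}$ satisfies \eqref{eq:energy} up to an error $O(\tau^{\kappa-C})$, and $\int|F(v_j)-F(v_{\ap})|\lesssim\tau^{\vartheta\kappa-C}$. Subtracting the two energy identities and integrating from $\tau_j$, we get
\[
\|Dz\|_2^2=\|Dv_j\|_2^2-\|Dv_{\ap}\|_2^2-2\re\int\langle Pv_{\ap},z\rangle\lesssim\tau^{\vartheta\kappa-C}.
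\]
Fix $\kappa$ large, and then $\tau_0$ small. By continuity, $\|z(\tau)\|_{H^1_P}\leq\tau$ on $[\tau_j,\tau_0]$, for every $j$.

Since $\tau^{(s-1)/2}$ is integrable, \eqref{eq:moment} bounds $\||y|v_j(\tau)\|_2$ uniformly. The embedding $\Sigma\subset L^2$ is compact, so a subsequence of $v_j(\tau_0)$ converges in $L^2$ to an element of $\Sigma$. Let $v$ be the solution of \eqref{eq:v} with this value at $\tau_0$. By Proposition~\ref{prop:cauchy} and weak lower semicontinuity,
\[
\|v(\tau)-v_{\ap}(\tau)\|_{H^1_P}\leq\tau,\qquad\||y|v(\tau)\|_2\lesssim1,\qquad0<\tau\leq\tau_0 .
\]
Thus $\|v(\tau)\|_\Sigma\asymp\tau^{(s-1)/2}$, and $v(\tau)$ has an $L^2$ limit outside $\Sigma$.

Let $u$ be the corresponding solution of \eqref{eq:NLS}, continued to all real times, and let $u_0=u(0)\in\Sigma$. By \eqref{eq:lens}, $e^{itP}u(t)$ has an $L^2$ limit $u_+\notin\Sigma$, and its norm in $\Sigma$ is comparable to $t^{(1-s)/2}$. Conservation of mass and energy bounds its norm in $H^1_P$. Hence $u_+\in H^1_P$ and $|x|u_+\notin L^2$, and \eqref{eq:rate} follows.
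\end{proof}

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

Now $b\leq0$ and $1-s\geq a$, by \eqref{eq:exponents}. The map $u\mapsto\bar u(-t)$ preserves the class of equations, so it suffices to show that $v(\tau)$ converges in $\Sigma$ as $\tau\to0$. We use smallness of a rescaled gradient at a single time, as in \cite{BFGO}; see also \cite{CW,NO}. In the magnetic case, Lemma~\ref{lem:infty} takes the place of the derivative Strichartz estimates whose absence is discussed in \cite{FGLV}.

By \eqref{eq:energy},
\[
\frac d{d\tau}\Bigl(\frac{\tau^a}2\|Dv\|_2^2+\int F(v)\Bigr)=\frac a2\tau^{a-1}\|Dv\|_2^2 .
\]
So $\|v\|_{p+2}$ is bounded on $(0,1]$, and $\int_0^1\tau^{a-1}\|Dv\|_2^2\,d\tau<\infty$. In particular
\[
\varepsilon(T):=T^{(1-s)/2}\|Dv(T)\|_2\quad\text{satisfies}\quad\liminf_{T\to0}\varepsilon(T)=0 .
\]
For $T\leq1$, the function $z(\tau,y)=T^{n/2}v(T\tau,\sqrt T\,y)$ also solves \eqref{eq:v}. It satisfies $\|Dz(1)\|_2=\varepsilon(T)$, and $\|z\|_{p+2}^{p+2}\lesssim T^{-b/2}\leq1$ on $[\frac12,1]$. We claim that there is $c>0$ such that, whenever $\varepsilon=\varepsilon(T)$ is small enough,
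\begin{equation}\label{eq:dyadic}
\sup_{1/2\leq\tau\leq1}\bigl\|D\bigl(z(\tau)-e^{i(\tau-1)P}z(1)\bigr)\bigr\|_2\lesssim\varepsilon^{1+c}.
\end{equation}

In case (F), take $m$ slightly larger than $p+2$. Then $\|z\|_m\lesssim\|\nabla z\|_2^\vartheta$ for some $\vartheta>0$. Let $(q,r)$ be the Strichartz pair with $1-2/r=p/m$, and let $X$ be the norm of $\nabla z$ in $L^\infty L^2\cap L^qL^r$ on $[\tau,1]$. The gradient of the Duhamel term is $O(X^{1+p\vartheta})$ in that norm. A continuity argument gives $X\lesssim\varepsilon$, and \eqref{eq:dyadic} follows.

In case (AB), let $X$ be the norm of $z$ in $L^4([\tau,1];L^\infty)$. As long as $X\leq1$, Gronwall's lemma and the Strichartz estimate give
\[
\|Dz\|_{L^\infty L^2}+\|P^{1/2}z\|_{L^4L^4}\lesssim\varepsilon .
\]
Moreover, $\|z\|_{2(p+2)}\lesssim\|z\|_{p+2}^{1/2}\|Dz\|_2^{1/2}$. Lemma~\ref{lem:infty} then yields $X\lesssim\varepsilon^{1/2}$, and by continuity this holds down to $\tau=1/2$. Hence $\|D(G(z))\|_{L^1L^2}\lesssim\varepsilon^{1+p/2}$, which proves \eqref{eq:dyadic}.

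From \eqref{eq:dyadic} we obtain
\[
\varepsilon(T/2)\leq2^{-(1-s)/2}\bigl(1+C\varepsilon(T)^c\bigr)\varepsilon(T).
\]
Start from a time $T_0$ at which $\varepsilon(T_0)$ is small, and let $T_j=2^{-j}T_0$. Then $\varepsilon(T_j)$ decays geometrically. In the original variables, \eqref{eq:dyadic} says that
\[
\bigl\|D\bigl(e^{-i\tau P}v(\tau)-e^{-iT_jP}v(T_j)\bigr)\bigr\|_2\lesssim\varepsilon(T_j)^c\,\|Dv(T_j)\|_2,
\qquad T_{j+1}\leq\tau\leq T_j .
\]
Since $\sum\varepsilon(T_j)^c<\infty$, $\|Dv\|_2$ is bounded and $D(e^{-i\tau P}v(\tau))$ converges in $L^2$. By the equation, $\partial_\tau v$ is integrable near $0$ with values in the dual of $H^1_P$. By interpolation $v$ converges in $L^2$, and therefore in $H^1_P$.

Finally, \eqref{eq:moment} gives
\[
\|(|y|-R)_+v(\tau)\|_2\leq\|(|y|-R)_+v(T)\|_2+CT,\qquad0<\tau\leq T\leq T_0 .
\]
The right side is small if we take first $T$ small and then $R$ large. Together with the convergence in $L^2$, this shows that $|y|v(\tau)$ converges in $L^2$. Thus $v(\tau)$ converges in $\Sigma$, and Theorem~\ref{thm:pos} follows from \eqref{eq:lens}. \qed

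\end{document}
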